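# Short proofs of the Alon–Sudakov bounds on local and global independence numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every $\log^3 n$ vertices of an $n$-vertex graph contain an independent set of size $\log n$. Alon and Sudakov proved that the least possible independence number of such a graph is $\Theta(\log^2 n/\log\log n)$. We prove this with one induction and one union bound. We also recover their general tight bounds in full, without the theorem on graphs with few triangles that they quote. Our argument covers a larger range of parameters. In particular, the answer has the same order when $\log^3 n$ is replaced by $\log^2 n$, where their bounds differed by a factor of $\log\log n$.

## 1. Introduction

Throughout, $2\le t<s\le n$ are integers, logarithms are natural, and
$$k=s/t,\qquad L=\log(8n/t).$$
Call a graph an *$(s,t)$-graph* if every set of $s$ vertices contains an independent set of size $t$. Let $f(n,s,t)$ be the least independence number of an $(s,t)$-graph on $n$ vertices. Parameters such as $\log^3 n$ may be rounded either way.

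### Previous results

Erdős and Hajnal [8] asked for the orders of $f(n,\log^3 n,\log n)$ and $f(n,\log^2 n,\log n)$. The main theorem of Alon and Sudakov [3] is
$$f(n,\log^3 n,\log n)=\Theta\Big(\frac{\log^2 n}{\log\log n}\Big).\tag{1}$$
For $f(n,\log^2 n,\log n)$ they obtained the bounds $\Omega(\log^2 n/\log\log n)$ and $O(\log^2 n)$. These results are special cases of the following estimates for large $n$ [3, Theorems 2.2–2.4].

**(A)** If $2t\le s<n/2$, then $f(n,s,t)=\Omega\big(t\log(n/s)/\log k\big)$.

**(B)** If $t$ is large and $2t\le s\le n/2$, then $f(n,s,t)=O\big(t\,(n/s)^{2/(k-1)}\log(n/t)\big)$.

**(C)** If $s\le n/2$ and $s\le e^{2t}$, then $f(n,s,t)=O\big(t\log(n/t)/\log k\big)$ in each of two cases:

- **(C1)** $k^{1-\delta}\ge\log n$ for a fixed $\delta>0$;
- **(C2)** $k=\Omega(\log n)$ and $\log t\ge\log^\gamma n$ for a fixed $\gamma>0$.

Since $f(n,s,t)\ge t$, estimate (A) shows that (C) is tight. The remaining theorem of [3], Theorem 2.1, is a direct application of the Erdős–Szekeres bound [9]. It plays no part in these results, and we do not revisit it.

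Later work treats fixed $s$ and $t$ [5] and a Ramsey variant [2]. I know of no simpler proof of (1) than the original, and of no improvement for $s=\log^2 n$, $t=\log n$.

### Results

**Theorem 1.** $\displaystyle f(n,s,t)>\frac{t-1}{2}\cdot\frac{\log(n/s)}{\log(ek)}$.

**Theorem 2.** With $\rho=e^{-2L/(k-1)}$, we have $\displaystyle f(n,s,t)\le t+\frac{2tL}{-\log(1-\rho)}$.

**Theorem 3.** Let $r=\min\{t,k\}$. If $r$ exceeds a suitable absolute constant and $k\log r\ge300\log n$, then $\displaystyle f(n,s,t)\le t+\frac{1280\,tL}{\log r}$.

Theorem 1 gives (A), and Theorem 2 gives both (B) and (C1). Thus **Sections 2 and 3 are a complete proof of (1)**. Theorem 3 gives (C2). The simplifications are as follows.

- For (A), the original proof constructs two sequences of sets. At each step it applies the pigeonhole principle to sets of size $t/2$ and converts a count of their extensions into a large common non-neighbourhood. We replace this construction by counting the independent $t$-sets of a minimal counterexample.
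- For (B) and (C1), the original uses two different arguments. One combines an edge count with Turán's theorem, and the other analyses repeated runs of the greedy algorithm under edge exposure. We replace both by one union bound over partitions.
- For (C2), the original quotes a theorem on graphs with few triangles [4, Lemma 12.16]. We prove what is needed directly, using Markov's inequality.

The results are also stronger. The condition $s\le e^{2t}$ is unnecessary, and in (C2) the condition $\log t\ge\log^\gamma n$ relaxes to $t\ge\log^\gamma n$. In particular, Theorems 1 and 3 close the gap in the second question of Erdős and Hajnal.

**Corollary 4.** $f(n,\log^2 n,\log n)=\Theta(\log^2 n/\log\log n)$.

## 2. The lower bound

The induction below is in the style of Erdős and Szekeres [9]. The lower count of independent sets is also used in [3], and an upper count of the same kind appears in [5, Section 2.1].

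**Proof of Theorem 1.** Put $\lambda=(ek)^{2/(t-1)}$. It suffices to show that every $(s,t)$-graph $G$ has fewer than $s\lambda^{\alpha(G)}$ vertices. Take a smallest counterexample, with independence number $\alpha$ and $n\ge s\lambda^\alpha\ge s$ vertices.

Deleting an independent set of size $j\ge1$ together with its neighbours leaves an $(s,t)$-graph with independence number at most $\alpha-j$. By minimality, fewer than $s\lambda^{\alpha-j}\le n\lambda^{-j}$ vertices remain. Choosing vertices one at a time, we see that the number of independent $t$-sets in $G$ is at most
$$\frac1{t!}\prod_{j=0}^{t-1}n\lambda^{-j}=\frac{(t/e)^t}{t!}\Big(\frac ns\Big)^t<\Big(\frac ns\Big)^t.$$
But every $s$-set contains an independent $t$-set, so this number is at least
$$\binom ns\Big/\binom{n-t}{s-t}=\binom nt\Big/\binom st\ge\Big(\frac ns\Big)^t,$$
a contradiction. ∎

For $k\ge2$ we have $\log(ek)\le\frac52\log k$. Since $t-1\ge t/2$, this proves (A) with constant $1/10$.

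## 3. The upper bound

As in [3], the example is the random graph $G(n,p)$. For $0<p<1$, with probability greater than $1/2$,
$$\alpha(G(n,p))\le t+\frac{2L}{-\log(1-p)}.\tag{2}$$
Indeed, let $a$ be the least integer exceeding the right side. The expected number of independent $a$-sets is at most
$$\Big(\frac{en}{a}(1-p)^{(a-1)/2}\Big)^a\le\Big(\frac{en}{t}e^{-L}\Big)^a=\Big(\frac e8\Big)^a<\frac12.$$

We keep from [3] the idea of removing maximal independent sets, but simply count the possible outcomes.

**Proof of Theorem 2.** Define $p$ by $(1-p)^t=1-\rho$. By (2), it suffices to show that $G(n,p)$ is an $(s,t)$-graph with probability greater than $1/2$.

Let $h=\lfloor k\rfloor$, and suppose that some $s$-set $S$ contains no independent $t$-set. Remove from $S$ a maximal independent set $I_1$, then a maximal independent set $I_2$ of what remains, and so on up to $I_h$. Call the rest $I_{h+1}$. Then $|I_1|,\dots,|I_h|<t$, and by maximality

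$(*)$ whenever $i<j$, every vertex $v\in I_j$ has a neighbour in $I_i$.

Now fix any ordered partition $(I_1,\dots,I_{h+1})$ of an $s$-set with $|I_1|,\dots,|I_h|<t$. The number of pairs $(v,i)$ in $(*)$ is at least
$$\sum_{i=1}^h(s-it)=\frac t2\big(k(k-1)+(k-h)(h+1-k)\big)\ge\frac{s(k-1)}2.$$
The corresponding requirements concern disjoint sets of potential edges, and each holds with probability $1-(1-p)^{|I_i|}\le\rho$. So $(*)$ has probability at most
$$\rho^{s(k-1)/2}=\Big(\frac t{8n}\Big)^s.$$
There are at most $\binom ns(h+1)^s\le(2en/t)^s$ choices of the set and its partition. The total failure probability is therefore at most $(e/4)^s<1/2$. ∎

Since $1-\rho\le 2L/(k-1)\le4L/k$ for $k\ge2$, Theorem 2 gives
$$f(n,s,t)\le t+\frac{2tL}{\log(k/(4L))}\qquad\text{whenever }k>4L.\tag{3}$$

**Proof of (1).** Here $t\sim L\sim\log n$ and $k\sim\log^2 n$. Theorem 1 and (3) give
$$\Big(\frac14-o(1)\Big)\frac{\log^2 n}{\log\log n}\le f(n,\log^3 n,\log n)\le(2+o(1))\frac{\log^2 n}{\log\log n}.\qquad∎$$

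In the remaining deductions $2\le k\le n/t$. Hence $L\le4\log(n/t)$, and the additive term $t$ is at most $t\log(n/t)/\log k$.

**Proof of (C1).** For large $n$ we have $L\le2\log n$, so $k/(4L)\ge k^\delta/8\ge k^{\delta/2}$. Apply (3). ∎

**Proof of (B).** Since $-\log(1-\rho)\ge\rho$, Theorem 2 gives $f(n,s,t)\le3tL/\rho$. For $k\ge2$,
$$1/\rho=(8k)^{2/(k-1)}(n/s)^{2/(k-1)}\le256\,(n/s)^{2/(k-1)}.\qquad∎$$

## 4. The boundary range

Bound (3) weakens as $k$ approaches $\log n$. There we use the following lemma. Its proof follows the random independent set method of Shearer [10] and Alon [1], in the hard-core form of [6, 7]. The additional point is that a few edges at each vertex may lie in many triangles.

**Lemma 5.** Let $x\ge2$ be an integer, and let $d\ge x$ and $b>0$. Let $H$ be a graph with $m\ge1$ vertices and maximum degree at most $d$. Suppose that for every vertex $v$ and all $u_1,\dots,u_x\in N(v)$, not necessarily distinct,
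$$\big|N(v)\cap\big(N(u_1)\cup\dots\cup N(u_x)\big)\big|\le b.\tag{4}$$
Then
$$\alpha(H)\ge m\cdot\min\Big\{\frac1{8b},\ \frac{\log x}{20d}\Big\}.$$

**Proof.** Call an edge *heavy* if it lies in more than $d/x$ triangles, and *light* otherwise. For a non-isolated vertex $v$, choose $u_1,\dots,u_x\in N(v)$ uniformly and independently. If $uv$ is heavy, then $u$ is counted in (4) with probability at least $1-(1-1/x)^x>1/2$. Hence every vertex lies in at most $2b$ heavy edges.

We may assume that $\alpha(H)\le m/(8b)$. Put
$$y=\frac{d\,\alpha(H)}m,\qquad \beta=\frac{x}{2d}\le\frac12.$$
Choose a set $I$ by including each vertex independently with probability $\beta$, and condition on $I$ being an independent set. For every vertex $u$,
$$\Pr(u\in I)=\beta\,\Pr(I\cap N(u)=\emptyset).\tag{5}$$

Let $v$ be a uniformly random vertex, independent of $I$. Let $M$ be the set of vertices joined to $v$ by light edges. Reveal $v$ and $J=I\setminus M$, and let $A$ be the set of vertices of $M$ with no neighbour in $J$. Given $v$ and $J$, the set $I\cap M$ is distributed by the same rule as $I$, but on the graph $H[A]$. In particular,
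$$\Pr(I\cap M=\emptyset\mid v,J)\ge(1-\beta)^{|A|}\ge e^{-2\beta|A|}.\tag{6}$$

Each $u\in A$ has at most $d/x=1/(2\beta)$ neighbours in $A$, because $uv$ is light. By (5) applied to $H[A]$, each of them lies in $I$ with conditional probability at most $\beta$. By (5) again, $u$ lies in $I$ with conditional probability at least $\beta/2$. Thus
$$\frac\beta2\,\mathbb E|A|\le\mathbb E|I\cap N(v)|\le\frac{d\,\mathbb E|I|}{m}\le y.$$
Markov's inequality gives $\Pr(\beta|A|>8y)\le1/4$. Also, $v$ is joined to $J$ by a heavy edge with probability at most $2b\,\alpha(H)/m\le1/4$.

Both events are determined by $v$ and $J$, and with probability at least $1/2$ neither occurs. So (6) gives $\Pr(I\cap N(v)=\emptyset)\ge\frac12e^{-16y}$. By (5),
$$\frac yd\ge\Pr(v\in I)\ge\frac{x}{4d}\,e^{-16y}.$$
Therefore $x\le4ye^{16y}\le e^{20y}$, as required. ∎

We use the standard binomial tail bound
$$\Pr(\mathrm{Bin}(N,p)\ge z)\le(eNp/z)^z\qquad(z>0).$$

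**Proof of Theorem 3.** Set
$$x=\lceil\sqrt r\,\rceil,\qquad b=\frac k{16},\qquad d=\frac{k\log x}{40},\qquad p=\frac d{8s}=\frac{\log x}{320t}.$$
For large $r$ we have $2\le x\le d$ and $p<1$. Both terms of the minimum in Lemma 5 equal $2/k$. Since $2L/p\le1280\,tL/\log r$, by (2) it suffices to show that $G=G(n,p)$ is an $(s,t)$-graph with probability greater than $1/2$.

For a sequence $v_1,\dots,v_s$ of distinct vertices, write $G_i=G[\{v_1,\dots,v_i\}]$. Call the index $i$ *bad* if at least one of the following holds:

1. $v_i$ has more than $d$ neighbours in $G_{i-1}$;
2. $G_{i-1}$ has maximum degree at most $d$, and some union of $x$ vertex neighbourhoods of $G_{i-1}$ contains more than $b$ neighbours of $v_i$.

Suppose that an $s$-set $S$ contains no independent $t$-set. Then $S$ can be ordered so that every $i>s/2$ is bad. To see this, choose $v_s,v_{s-1},\dots$ in turn, and let $H$ be the graph induced on the $i>s/2$ vertices of $S$ not yet chosen. If $H$ has a vertex of degree greater than $d$, take it as $v_i$. Otherwise (4) fails at some vertex of $H$, since Lemma 5 would give $\alpha(H)\ge2i/k>t$. Take that vertex as $v_i$. Once $i\le s/2$, continue arbitrarily.

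Now fix a sequence and expose $G_1,G_2,\dots$ in order. Condition 2 involves at most $s^x$ sets, each determined by $G_{i-1}$ and of size at most $xd$. Hence
$$\Pr(i\text{ is bad}\mid G_{i-1})\le\Big(\frac{esp}d\Big)^d+s^x\Big(\frac{exdp}b\Big)^b.$$
The first term is $(e/8)^d\le e^{-d}\le r^{-k/80}$. For the second, $x\le2\sqrt{\min\{t,k\}}$ gives, as $r\to\infty$,
$$\frac{exdp}{b}\le\frac{x\log^2x}{t}\le t^{-1/3},\qquad x\log s\le2\sqrt k\,(\log k+\log t)=o(k\log t).$$
So for large $r$ the second term is at most $s^xt^{-k/48}\le t^{-k/80}\le r^{-k/80}$. Since $k\log r\ge300\log n$,
$$\Pr(i\text{ is bad}\mid G_{i-1})\le2r^{-k/80}\le n^{-3}.$$

Whether $i$ is bad is determined by $G_i$. Thus all indices $i>s/2$ are bad with probability at most $n^{-3s/2}$. There are at most $n^s$ sequences, so $G$ fails to be an $(s,t)$-graph with probability at most $n^{-s/2}<1/2$. ∎

**Proof of (C2).** Assume only that $k=\Omega(\log n)$ and $t\ge\log^\gamma n$. If $k\ge\log^2 n$, then (C1) applies with $\delta=1/2$. Otherwise $r\ge k^{\min\{1,\gamma/2\}}$, so $\log r=\Omega(\log k)$ and $r\to\infty$. In particular $k\log r\ge300\log n$ for large $n$, and Theorem 3 gives the bound. ∎

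**Proof of Corollary 4.** Here $t\sim k\sim r\sim\log n$. Theorem 1 gives the lower bound and Theorem 3 gives the upper bound. ∎
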